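# A short proof of the stability of the rectangular vortex patch on a cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beichman and Denisov proved that the vortex patch $[-L,L]\times\mathbb T$ is stable for the Euler equation on $\mathbb R\times\mathbb T$ when $L$ is large enough. We give a short proof of their theorem. The key energy inequality follows from two elementary steps: cut the vorticity into two halves of equal mass, and order the variables of a double integral by their distance to the edge of the patch. The proof has explicit constants, works for $L>6$, and applies to vorticities with values in $[0,1]$. An optional complement extends the result to $L>2$.

## 1. Introduction

Let $S=\mathbb R\times\mathbb T$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. We write points of $S$ as $z=(x,y)$ and $\zeta=(\xi,\eta)$. The Euler equation on $S$ is

$$
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=\tfrac12\nabla^\perp G*\theta,\qquad G(z)=\log(\cosh x-\cos y), \tag{1}
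$$

with $\nabla^\perp=(-\partial_y,\partial_x)$. A *solution* is a distributional solution, weakly continuous in time, that is bounded and compactly supported on $[0,T]\times S$ for every $T$. The regularized energy is

$$
F(f)=\iint G(z-\zeta)f(z)f(\zeta)\,dz\,d\zeta .
$$

Fix $L>0$. Call a measurable function $f:S\to[0,1]$ *admissible* if it has compact support and $\int f=4\pi L$. A *point of centering* of $f$ is any $c\in\mathbb R$ with $\int_{x<c}f=\int_{x>c}f$. Let $r_c$ be the indicator function of $[c-L,c+L]\times\mathbb T$, and put

$$
D(f)=F(f)-F(r_0),\qquad W_c(f)=\int_S\big||x-c|-L\big|\,|f-r_c|\,dz .
$$

**Theorem 1.** *Let $L>6$. Let $\theta$ be a solution of (1) whose initial datum $\theta_0$ is admissible and has $0$ as a point of centering. Put*

$$
\delta=\frac{D(\theta_0)}{4\pi(L-6)} .
$$

*Then for every $t\ge0$, every point of centering $c$ of $\theta(t)$, and every $\mu>0$,*

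$$
W_c(\theta(t))\le\delta,\qquad |c|\le\frac{\delta}{2\pi L},\qquad \int_{||x-c|-L|>\mu}|\theta(t)-r_c|\,dz\le\frac\delta\mu . \tag{2}
$$

*If $\theta_0=\chi_E$ with $E$ compact, then $\theta(t)=\chi_{E(t)}$ with $E(t)$ compact.*

### Previous results

The main theorem of Beichman and Denisov [3, Theorem 1.1] concerns patches $\theta_0=\chi_E$ as above. It assumes that $L$ exceeds an unspecified absolute constant $L_0>2$, and that $D(\chi_E)=O(L\epsilon^2)$ with $\epsilon<1$. It concludes that $\theta(t)$ is a patch and that the three quantities in (2) are $O(\epsilon^2)$, $O(\epsilon^2/L)$ and, for $\mu>\epsilon$, $O(\epsilon^2/\mu)$.

Theorem 1 contains this statement in full, with $L_0=7$. Indeed, if $L>7$ and $D(\chi_E)\le AL\epsilon^2$, then $\delta\le 7A\epsilon^2/(4\pi)\le A\epsilon^2$.

The proof in [3] is the only earlier one I know of. Sideris and Vega [8] gave a short proof of stability for circular patches in the plane, and Choi, Jeong and Lim [5] treated monotone vorticities on the half cylinder. Both arguments use a conserved moment. On $S$ the corresponding moment $\int|x|\theta$ is not conserved. Choi and Denisov [4, Proposition 3.1] bounded it using the energy of interaction between the two halves of the cylinder, but with error terms too large to give stability. Some lower bound on $L$ is expected, since by Rayleigh's classical computation [7] the patch is linearly unstable for $L$ below about $0.64$.

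### What is new

The difficulty of the theorem lies in the inequality $D\gtrsim L\,W_c$. As in [3], we split $G$ into a long-range part $|x|$ and a short-range part with zero mean in $y$. The treatment of both parts is new.

| Part | In [3] | Here |
|---|---|---|
| Long range | Lemmas 3.1–3.3 and Appendix B: a gap-closing induction, a variational problem on a grid, existence of a minimizer, concavity via the Fourier transform, and a limit in the grid size | Step 1: cut the vorticity in half, so that the cross term gives exactly $4\pi L\,W_c$ |
| Short range | Theorem 3.1 and Lemmas C.1–C.3: a case analysis, a slicing of the perturbation, rearrangement bounds on the slices, and an estimate of an entropy sum | Step 2: one symmetrization of the double integral |

The explicit constants and the extension beyond patches are by-products. The passage from the energy inequality to the theorem follows the plan of [3], and is proved in full in Section 3. No result of [3] is used. The only outside input is the classical fact that bounded vorticity is carried by the flow.

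## 2. The energy inequality

**Proposition 2.** *If $f$ is admissible and $c$ is a point of centering of $f$, then*

$$
D(f)\ge4\pi(L-6)\,W_c(f).
$$

*Proof.* By translation invariance we may take $c=0$. Write

$$
r=r_0,\qquad h=f-r,\qquad w(x)=\big||x|-L\big|,\qquad W=W_0(f)=\int w|h| .
$$

We have $h\ge0$ where $|x|>L$, $h\le0$ where $|x|\le L$, and $\int h=0$. Hence, as for circular patches in [8],

$$
W=\int(|x|-L)\,h=\int|x|\,h. \tag{3}
$$

The identity $2(\cosh x-\cos y)=e^{|x|}\,|1-e^{-|x|+iy}|^2$ gives

$$
G(z)=|x|-\log2+K(z),\qquad K(z)=2\log\big|1-e^{-|x|+iy}\big| .
$$

The kernel $K$ is even and integrable on $S$, and

$$
K\le\log4<\tfrac32,\qquad \int_{\mathbb T}K(x,y)\,dy=0\quad(x\ne0). \tag{4}
$$

The last identity is the mean value property of the harmonic function $\log|1-\lambda|$ in the disc $|\lambda|<1$. Since $r$ does not depend on $y$, it implies $K*r=0$. As $f$ and $r$ have the same mass, we obtain

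$$
D(f)=P(f)-P(r)+Q, \tag{5}
$$

where

$$
P(g)=\iint|x-\xi|\,g(z)g(\zeta)\,dz\,d\zeta,\qquad Q=\iint K(z-\zeta)h(z)h(\zeta)\,dz\,d\zeta .
$$

**Step 1: $P(f)-P(r)\ge4\pi LW$.**

Among compactly supported $g:S\to[0,1]$ of a given mass $M$, the indicator of a band $[a,b]\times\mathbb T$ minimizes $P$. To see this, put $m(s)=\int_{x<s}g$. This function is Lipschitz, with $0\le m'\le2\pi$. Since $|x-\xi|$ is the length of the set of $s$ between $x$ and $\xi$,

$$
P(g)=2\int_{\mathbb R}m(M-m)\,ds\ \ge\ \frac1\pi\int_{\mathbb R}m(M-m)\,m'\,ds=\frac{M^3}{6\pi}.
$$

Equality holds for a band, because then $m'=2\pi$ wherever $0<m<M$.

Now cut $f$ into $f\chi_{x<0}$ and $f\chi_{x>0}$, each of mass $2\pi L$. For points on opposite sides of the cut, $|x-\xi|=|x|+|\xi|$. Therefore

$$
P(f)=P(f\chi_{x<0})+P(f\chi_{x>0})+4\pi L\int|x|f .
$$

The same identity holds for $r$, whose two halves are bands of mass $2\pi L$. Subtracting and using (3), we get $P(f)-P(r)\ge4\pi L\int|x|h=4\pi LW$.

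**Step 2: $|Q|\le24\pi W$.**

For $\xi\neq x$, let $J(z,\xi)=\int_{\mathbb T}K(z-\zeta)h(\zeta)\,d\eta$. Since $K$ has zero mean on circles,

$$
J(z,\xi)=\int_{\mathbb T}K(z-\zeta)f(\zeta)\,d\eta=-\int_{\mathbb T}K(z-\zeta)\big(1-f(\zeta)\big)\,d\eta .
$$

As $K<\frac32$ and $0\le f\le1$, the first expression is at most $3\pi$ and the second is at least $-3\pi$. Thus $|J|\le3\pi$.

The integrand of $Q$ is integrable and symmetric in $z$ and $\zeta$, and the pairs with $w(\xi)=w(x)$ form a null set. So $Q$ is twice the integral over the pairs with $w(\xi)<w(x)$:

$$
Q=2\int_Sh(z)\int_{\{\xi:\ w(\xi)<w(x)\}}J(z,\xi)\,d\xi\,dz .
$$

The inner domain is covered by the two intervals of radius $w(x)$ centered at $\pm L$, so its length is at most $4w(x)$. Hence

$$
|Q|\le2\int_S|h|\cdot3\pi\cdot4w\,dz=24\pi W .
$$

Inserting Steps 1 and 2 into (5) proves the proposition. ∎

The leading coefficient $4\pi L$ cannot be improved. If $f$ is the indicator of $\{a\le|x|\le a+L\}$ with $a>0$, then $Q=0$ and Step 1 is an equality, so $D(f)=4\pi L\,W_0(f)$.

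## 3. Proof of Theorem 1

**The flow.** The velocity $u$ is bounded on bounded time intervals, and there are area-preserving homeomorphisms $X_t$ of $S$ with

$$
X_0=\mathrm{id},\qquad \partial_tX_t=u(t,X_t),\qquad\theta(t)=\theta_0\circ X_t^{-1}. \tag{6}
$$

Transport by the flow is part of the notion of solution taken from [6] in [3, Appendix A]. The remark at the end of this section recalls why it holds for every solution in our sense.

By (6), $\theta(t)$ is admissible. If $\theta_0=\chi_E$, then $\theta(t)=\chi_{X_t(E)}$, which proves the last assertion of the theorem.

**Conservation laws.** By (6), and because $\partial_yG$ is odd,

$$
\frac d{dt}\int x\,\theta=\int u_1\theta=-\frac12\iint\partial_yG(z-\zeta)\,\theta(z)\theta(\zeta)\,dz\,d\zeta=0 .
$$

Next, $F(\theta(t))=\iint G\big(X_t(z)-X_t(\zeta)\big)\theta_0(z)\theta_0(\zeta)\,dz\,d\zeta$. Distinct trajectories never meet, so the chain rule applies for $z\ne\zeta$. Changing variables back and using that $\nabla G$ is odd, we get

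$$
\frac d{dt}F(\theta)=\iint\nabla G(z-\zeta)\cdot\big(u(z)-u(\zeta)\big)\,\theta(z)\theta(\zeta)\,dz\,d\zeta=2\int\theta\;u\cdot(\nabla G*\theta)=0,
$$

since $u$ is pointwise perpendicular to $\nabla G*\theta$. Both computations are understood in time-integrated form. Fubini's theorem justifies them because, on bounded time intervals, $u$ is bounded, $\theta$ is bounded with compact support, and $\nabla G\in L^1_{\rm loc}$. Thus $\int x\,\theta$ and $D(\theta)$ are constant in time.

**The three estimates.** Proposition 2 and conservation of energy give

$$
4\pi(L-6)\,W_c(\theta(t))\le D(\theta(t))=D(\theta_0).
$$

This is the first estimate in (2). The third follows from it by Chebyshev's inequality.

For the second, let $f$ be admissible with point of centering $0$, and use the notation of Section 2. The function $h$ has zero integral on each of $\{x>0\}$ and $\{x<0\}$, and $|x-L\operatorname{sgn}x|=w(x)$ for $x\ne0$. Hence

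$$
\Big|\int xf\Big|=\Big|\int xh\Big|=\Big|\int(x-L\operatorname{sgn}x)\,h\Big|\le W_0(f).
$$

By translation, $\big|\int xf-4\pi Lc\big|\le W_c(f)$ for every admissible $f$ with point of centering $c$. Apply this to $\theta(t)$ and to $\theta_0$, which have the same first moment. We obtain

$$
4\pi L|c|\le W_c(\theta(t))+W_0(\theta_0)\le2\delta .
$$

This proves Theorem 1. ∎

The last argument is that of [3, Lemma 3.5], with one adjustment. There the initial first moment is taken to be zero, which does not follow from the hypotheses. The term $W_0(\theta_0)$ removes that assumption.

**Remark on (6).** Let $|z|$ denote the distance to the origin in $S$. We have $|\nabla^kG(z)|\le C(1+|z|^{-k})$ for $k=1,2$. As in the plane, it follows that $u$ is bounded and log-Lipschitz in space, uniformly on $[0,T]$.

We use the following linear result ([2]; see also [1, Theorem 1]). A bounded, uniformly log-Lipschitz vector field $v$ on $\mathbb R^2$ has a unique flow of homeomorphisms. Moreover, every weakly continuous solution of $\partial_t\nu+\operatorname{div}(v\nu)=0$ with bounded total variation is the push-forward of its initial value by that flow.

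The first assertion, applied to the periodic lift of $u$, gives $X_t$. This flow preserves area because $\operatorname{div}u=0$. To apply the second, cut off $u$ outside a compact band that contains, up to time $T$, the support of $\theta$ and all trajectories starting in $\operatorname{supp}\theta_0$. Then transfer the field and the measure $\theta\,dz$ to the plane by the chart $z\mapsto e^{x+iy}$. This gives (6).

## 4. Complement: the range $L>2$

This section is not needed for the theorem of [3]. It shows that *every* $L_0>2$ is allowed there, with implied constants depending on $L_0$.

**Proposition 3.** *Proposition 2 and Theorem 1 remain true with $6$ replaced by $2$ throughout.*

*Proof.* It suffices to replace Step 2 by the bound $Q\ge-8\pi W$.

Put $\phi=-\frac1{4\pi}K*h$. Both $K$ and $\nabla K$ are integrable and decay exponentially. So $\phi$ is $C^1$, and $\phi$ and $\nabla\phi$ decay exponentially. By (4), $\phi$ has zero mean on every circle $\{x\}\times\mathbb T$.

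Since $\Delta G$ is $4\pi$ times the Dirac mass at the origin and $K=G-|x|+\log 2$, we have $-\Delta\phi=h-\bar h$, where $\bar h(x)=\frac1{2\pi}\int_{\mathbb T}h\,dy$. Testing against $\phi$ gives

$$
I:=\int|\nabla\phi|^2=\int\phi h=-\frac Q{4\pi}.
$$

Fix $y$. Let $p=\max_x\phi_+$ and $q=\max_x\phi_-$, where $a_\pm=\max(\pm a,0)$. We have $0\le h\le1$ for $|x|>L$ and $-1\le h\le0$ for $|x|<L$. Therefore

$$
\int_{\mathbb R}\big(\phi h-w|h|\big)\,dx\le\int_{|x|>L}(p-w)_+\,dx+\int_{|x|<L}(q-w)_+\,dx\le p^2+q^2 .
$$

The functions $\phi_+^2$ and $\phi_-^2$ vanish as $x\to\pm\infty$, so their total variations in $x$ are at least $2p^2$ and $2q^2$. Hence

$$
p^2+q^2\le\int_{\mathbb R}|\phi\,\phi_x|\,dx\le\frac12\int_{\mathbb R}(\phi^2+\phi_x^2)\,dx .
$$

Integrate in $y$ and use Wirtinger's inequality $\int_{\mathbb T}\phi^2\,dy\le\int_{\mathbb T}\phi_y^2\,dy$. This gives $I-W\le I/2$. Thus $I\le2W$, that is, $Q\ge-8\pi W$. ∎
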